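\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}

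\title{A short proof of the CLT for linear spectral statistics of normalized sample covariance matrices when $p/n\to\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bX$ be a $p\times n$ matrix of i.i.d.\ standardized real random variables with a finite fourth moment, and let $\bA=(\bX^T\bX-p\bI_n)/\sqrt{np}$. We give a short proof of the central limit theorem of Chen and Pan for the linear spectral statistics of $\bA$, with their mean correction and with $p/n\to\infty$ at an arbitrary rate. The characteristic polynomial of $\bA$ is expanded exactly in Laguerre polynomials with uncorrelated random coefficients. The Gaussian limit and the absence of outlying eigenvalues both follow from this expansion, and the mean correction follows from Laguerre's differential equation.
\end{abstract}

\section{Introduction}\label{sec:intro}

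Many statistics used to test hypotheses about a covariance matrix are sums of a function over sample eigenvalues. In fields such as genomics they are computed from $n$ observations whose dimension $p$ is far larger than $n$, so their limiting distributions are needed when $p/n\to\infty$.

The purpose of this paper is to give an elementary proof of the basic central limit theorem (CLT) in this regime. Let $\bX=(X_{ij})_{p\times n}$ have i.i.d.\ real entries with mean zero and variance one. The nonzero eigenvalues of the sample covariance matrix $n^{-1}\bX\bX^T$ are studied through
\begin{equation}\label{eq:A}
\bA=\frac1{\sqrt{np}}\bigl(\bX^T\bX-p\bI_n\bigr).
\end{equation}
Write $F^{\bA}$ for the empirical distribution of the $n$ eigenvalues of $\bA$. Bai and Yin \cite{BY88} showed that $F^{\bA}$ tends to the semicircle law $F$, with density $(2\pi)^{-1}\sqrt{4-x^2}$ on $[-2,2]$. Chen and Pan \cite{CP12} showed that the largest eigenvalue tends to $2$.

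The CLT for linear spectral statistics (LSS) of $\bA$ under a finite fourth moment is due to Chen and Pan \cite{CP15}. Their proof belongs to the line of Bai and Silverstein \cite{BS04} and Bai and Yao \cite{BY05}. It combines the extreme eigenvalue bound of \cite{CP12}, a martingale decomposition of the Stieltjes transform, and separate resolvent computations for the covariance, the tightness and the mean. Bao \cite{Bao} independently obtained a CLT centered at the expectation, for a wider class of test functions and under a fifth moment. General population covariances were treated by Qiu, Li and Yao \cite{QLY} when $n^2/p=O(1)$, by Ding and Wang \cite{DW} when $p$ grows like a power of $n$, and by Yin \cite{Yin} under another normalization. All of these works analyze the resolvent of the random matrix.

A different approach starts from the characteristic polynomial. Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} proved that, for square matrices with i.i.d.\ entries, it converges outside the limiting spectrum to a random analytic function without zeros, and they deduced that there are no outliers. Fran\c{c}ois and Garc\'ia-Zelada \cite{FG} did the same for the elliptic Ginibre ensemble. The work closest to ours is that of Koehler and Leung \cite{KL} on Wigner matrices. They expand the determinant (more generally, the $\alpha$-determinant) in cycles, resum over matchings, and divide by the expectation, a Hermite polynomial whose logarithmic derivative satisfies a Riccati equation. The limit is the exponential of a Gaussian analytic function, and a CLT for analytic LSS follows. The proof below has this same plan, and we claim no priority for it. Their theorem does not cover $\bA$, whose entries are dependent, and none of their results is used here.

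Some notation is needed to state the theorem. Put $\tau=\sqrt{n/p}$ and $\nu_4=EX_{11}^4$. Let $\mathscr M$ be the set of functions analytic in a complex neighborhood of $[-2,2]$. For $f\in\mathscr M$ and $k\ge0$ let
\[
\Psi_k(f)=\frac1{2\pi}\int_{-\pi}^{\pi}f(2\cos\theta)\cos k\theta\dd\theta .
\]
Take $\rho<1$ so close to $1$ that $f$ is analytic on and inside the ellipse $\{-m-m^{-1}:|m|=\rho\}$. Following \cite{CP15}, set
\begin{equation}\label{eq:G}
G_n(f)=n\int f\dd(F^{\bA}-F)-\frac n{2\pi\ii}\oint_{|m|=\rho}f(-m-m^{-1})\,\cX_n(m)\,\frac{1-m^2}{m^2}\dd m,
\end{equation}
where $\cX_n(m)$ is the root of smaller modulus of $\cA x^2+\cB x+\cC=0$, with
\begin{equation}\label{eq:ABC}
\begin{gathered}
\cA=m-\tau(1+m^2),\qquad \cB=m^2-1-\tau m(1+2m^2),\\
\cC=\frac{m^3}n\Bigl(\frac{m^2}{1-m^2}+\nu_4-2\Bigr)-\tau m^4 .
\end{gathered}
\end{equation}

\begin{theorem}[Chen and Pan \cite{CP15}]\label{thm}
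Assume that
\begin{enumerate}
\item[\textup{(a)}] the $X_{ij}$ are real and i.i.d., with $EX_{11}=0$, $EX_{11}^2=1$ and $\nu_4<\infty$;
\item[\textup{(b)}] $n\to\infty$ and $n/p\to0$.
\end{enumerate}
If $f_1,\dots,f_d\in\mathscr M$, then $(G_n(f_1),\dots,G_n(f_d))$ tends in distribution to a centered Gaussian vector $(Y(f_1),\dots,Y(f_d))$ with
\begin{align}
\cov(Y(f_1),Y(f_2))&=(\nu_4-3)\Psi_1(f_1)\Psi_1(f_2)+2\sum_{k\ge1}k\Psi_k(f_1)\Psi_k(f_2)\label{eq:cov1}\\
&=\frac1{4\pi^2}\int_{-2}^2\int_{-2}^2f_1'(x)f_2'(y)H(x,y)\dd x\dd y,\label{eq:cov2}
\end{align}
where
\[
H(x,y)=(\nu_4-3)\sqrt{4-x^2}\sqrt{4-y^2}+2\log\frac{4-xy+\sqrt{(4-x^2)(4-y^2)}}{4-xy-\sqrt{(4-x^2)(4-y^2)}} .
\]
\end{theorem}

\begin{rem}\label{rem:root}
Uniformly on $|m|=\rho$ we have $\cA\to m$, $\cB\to m^2-1$ and $\cC\to0$, so $\cX_n\to0$ while the other root stays away from $0$. In \cite{CP15} the root is first described by a sign rule for $\sqrt{\cB^2-4\cA\cC}$, and is then identified, in Remark~1.1 and in the proof, as the one tending to zero. We use the second description, since the sign rule need not select this root where $\cB$ is nearly real.
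\end{rem}

\begin{rem}
We shall prove that all eigenvalues of $\bA$ lie inside the ellipse with probability tending to one. It is therefore immaterial how $G_n(f)$ is defined when an eigenvalue falls outside the domain of $f$. For complex valued test functions the covariance is understood as a bilinear form.
\end{rem}

The correction in \eqref{eq:G} takes a simpler form when $p$ grows at least as fast as $n^3$.

\begin{cor}[Chen and Pan \cite{CP15}]\label{cor}
Assume \textup{(a)}, $n\to\infty$ and $n^3/p=O(1)$. Then the statistics $n\int f\dd(F^{\bA}-F)-\sqrt{n^3/p}\,\Psi_3(f)$, $f\in\mathscr M$, have jointly Gaussian limits with covariance \eqref{eq:cov1} and mean
\[
\tfrac14\bigl(f(2)+f(-2)\bigr)-\tfrac12\Psi_0(f)+(\nu_4-3)\Psi_2(f).
\]
\end{cor}

Our contribution is the proof. Three facts make it short, and none of them depends on the rate in (b). First, expanding in cycles of the complete bipartite graph, rather than in the entries of $\bA$, gives uncorrelated coefficients whose variances do not depend on $n$ or $p$. Second, the ratios of Laguerre polynomials that multiply these coefficients form one column of the inverse of a deterministic tridiagonal matrix. Third, the quadratic equation defining $\cX_n$ is Laguerre's differential equation up to an explicit term of order $1/n$. No result from random matrix theory is assumed, not even the semicircle law or the bound of \cite{CP12}.

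Section~\ref{sec:strategy} states two propositions, one for the random part of $G_n(f)$ and one for the non-random part. Section~\ref{sec:prelim} contains the expansion and the estimate for Laguerre polynomials. The propositions are proved in Sections~\ref{sec:random} and~\ref{sec:nonrandom}, and Section~\ref{sec:final} deduces Theorem~\ref{thm} and Corollary~\ref{cor}.

\section{Strategy for the proof of Theorem \ref{thm}}\label{sec:strategy}

From now on (a) and (b) are in force and $n\le p$. We write $(n)_k=n(n-1)\cdots(n-k+1)$, and $K$ stands for constants independent of $n$. The variables $m$, $z$ and $\lambda$ are always linked by
\[
z=-m-m^{-1},\qquad \lambda=p+\sqrt{np}\,z=p(1+\tau z),\qquad \mathrm dz=\frac{1-m^2}{m^2}\dd m .
\]
The map $m\mapsto z$ takes $0<|m|<1$ conformally onto $\mathbb C\setminus[-2,2]$, and its inverse is the Stieltjes transform $m=\int(x-z)^{-1}\dd F(x)$. As $m$ runs counterclockwise over $|m|=\rho$, the point $z$ runs clockwise over an ellipse whose exterior corresponds to $0<|m|<\rho$.

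With $\alpha=p-n$, let
\begin{equation}\label{eq:L}
L_\ell(\lambda)=\sum_{j=0}^{\ell}\binom{\ell}{j}\binom{\ell+\alpha}{j}\,j!\,(-\lambda)^{\ell-j}.
\end{equation}
This is $\ell!$ times the Laguerre polynomial of degree $\ell$ and parameter $\alpha$. We will see that $L_n(\lambda)=E\det(\bX^T\bX-\lambda\bI_n)$. Define
\[
R_n(m)=\frac{\det(\bX^T\bX-\lambda\bI_n)}{L_n(\lambda)},\qquad
m_n(z)=\int\frac{\mathrm dF^{\bA}(x)}{x-z},\qquad
s_n(z)=-\frac1n\frac{\mathrm d}{\mathrm dz}\log L_n(\lambda).
\]
The numerator and denominator of $R_n$ have the same leading term in $\lambda$, so $R_n$ is analytic at $m=0$ with $R_n(0)=1$. Since $\frac{\mathrm d}{\mathrm dz}\log R_n=-n(m_n-s_n)$, we have the decomposition
\begin{equation}\label{eq:split}
n(m_n-m-\cX_n)\frac{1-m^2}{m^2}=-\frac{R_n'(m)}{R_n(m)}+\Delta_n(m),\qquad
\Delta_n=n(s_n-m-\cX_n)\frac{1-m^2}{m^2},
\end{equation}
in which $\Delta_n$ is non-random.

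To describe the limits, let $\xi_1,\xi_2,\dots$ be independent centered Gaussian variables with variances $\sigma_1^2=\nu_4-1$ and $\sigma_j^2=2/j$ for $j\ge2$. Put
\begin{equation}\label{eq:R}
\Lambda(t)=\sum_{j\ge1}\sigma_j^2t^j=(\nu_4-3)t-2\log(1-t),\qquad
R(m)=\exp\Bigl(\sum_{j\ge1}\xi_jm^j-\tfrac12\Lambda(m^2)\Bigr).
\end{equation}
As $E\sum_j|\xi_j|r^j<\infty$ for every $r<1$, the function $R$ is almost surely analytic and free of zeros in the unit disk. Let $\mathscr H_r$ be the space of functions continuous on $|m|\le r$ and analytic in the interior, with the supremum norm.

\begin{proposition}\label{pro1}
Fix $r\in(0,1)$. Then $R_n\in\mathscr H_r$ for all large $n$, and $R_n\tod R$ in $\mathscr H_r$.
\end{proposition}

\begin{proposition}\label{pro2}
Uniformly on $|m|=\rho$, we have $\Delta_n(m)\to-m\Lambda'(m^2)$.
\end{proposition}

Because $R$ has no zeros, Proposition~\ref{pro1} excludes outliers and allows us to pass to the limit in $R_n'/R_n$. Proposition~\ref{pro2} says that $\Delta_n$ cancels the non-random part of that limit.

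Besides the method of moments and the continuous mapping theorem, we use the following approximation principle \cite[Theorem 3.2]{Bil} for random elements of a separable normed space.
\begin{itemize}
\item[(AP)] Suppose that $Z_{n,N}\tod Z^{(N)}$ as $n\to\infty$ for each $N$, that $Z^{(N)}\tod Z$ as $N\to\infty$, and that $\lim_N\limsup_nE\|Z_n-Z_{n,N}\|=0$. Then $Z_n\tod Z$.
\end{itemize}

\section{Preliminary results}\label{sec:prelim}

\subsection{Expansion of the determinant}

Consider the complete bipartite graph whose vertices are the $p$ rows and the $n$ columns of $\bX$. The edge $e=(i,j)$ carries the variable $X_e=X_{ij}$. A \emph{circuit of size $1$} is a single edge, and for $j\ge2$ a \emph{circuit of size $j$} is an unoriented cycle through $j$ rows and $j$ columns. A circuit $\gamma$ has weight
\[
W_\gamma=X_e^2-1\quad\text{if }\gamma=\{e\},\qquad
W_\gamma=2(-1)^{j-1}\prod_{e\in\gamma}X_e\quad\text{if $\gamma$ has size }j\ge2 .
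\]
A \emph{packing} $\Gamma$ is a set, possibly empty, of vertex-disjoint circuits. Its size $|\Gamma|$ is the sum of their sizes, and its weight is $W_\Gamma=\prod_{\gamma\in\Gamma}W_\gamma$. For $0\le k\le n$ define
\begin{equation}\label{eq:cu}
c_{nk}=\frac1{\sqrt{(n)_k(p)_k}}\sum_{|\Gamma|=k}W_\Gamma,\qquad
u_k=\sqrt{(n)_k(p)_k}\;\frac{L_{n-k}(\lambda)}{L_n(\lambda)} .
\end{equation}
Finally, define numbers $h_k\ge0$ by $\sum_kh_kt^k=e^{\Lambda(t)}$. This function is analytic in the unit disk, so
\begin{equation}\label{eq:hsum}
\sum_{k\ge0}\sqrt{h_k}\,\eta^k<\infty\qquad(0<\eta<1).
\end{equation}

\begin{lem}\label{lem:expansion}
We have $R_n=\sum_{k=0}^nc_{nk}u_k$. The weights of distinct packings are orthogonal, and
\begin{equation}\label{eq:second}
\sum_{|\Gamma|=k}EW_\Gamma^2=(n)_k(p)_k\,h_k,\qquad\text{so that}\qquad Ec_{nk}^2=h_k\quad(0\le k\le n).
\end{equation}
\end{lem}

\begin{proof}
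Expand the right side of
\[
\det(\bX^T\bX-\lambda\bI_n)=\det\begin{pmatrix}\bI_p&\bX\\-\bX^T&-\lambda\bI_n\end{pmatrix}
\]
over permutations of the vertices, and factor each term over the cycles of the permutation. A fixed row contributes $1$, a fixed column contributes $-\lambda$, and any other contributing cycle alternates between rows and columns. The two orientations of a cycle $\gamma$ of length $2j\ge4$ together contribute $W_\gamma$. A transposition along $e$ contributes $X_e^2=W_{\{e\}}+1$. Multiplying out these binomials, we obtain a sum over pairs consisting of a packing $\Gamma$ and a matching of the vertices not covered by $\Gamma$. The pair has weight $W_\Gamma$ times one factor $-\lambda$ for each column left over. If $|\Gamma|=k$, there are $\binom{n-k}j\binom{p-k}jj!$ such matchings with $j$ edges. Hence, by \eqref{eq:L},
\begin{equation}\label{eq:expansion}
\det(\bX^T\bX-\lambda\bI_n)=\sum_\Gamma W_\Gamma\,L_{n-|\Gamma|}(\lambda),
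\end{equation}
which is the first assertion.

Up to a constant, $W_\Gamma$ is a product of independent, centered, square integrable factors, one for each edge of $\Gamma$. A packing is determined by its edge set, because its circuits are the connected components of that set. So if $\Gamma\ne\Gamma'$, some edge occurs in only one of them, and $EW_\Gamma W_{\Gamma'}=0$.

List $k$ distinct rows and $k$ distinct columns in order, and cut the two lists into circuits. A circuit of size $j\ge2$ can be listed in $2j$ ways, by choosing a first row and a direction. Thus the number of packings with $q_j$ circuits of size $j$, where $\sum_jjq_j=k$, is
\begin{equation}\label{eq:count}
\frac{(n)_k(p)_k}{\prod_{j\ge1}q_j!\,\prod_{j\ge2}(2j)^{q_j}} .
\end{equation}
Each of them has $EW_\Gamma^2=(\nu_4-1)^{q_1}\prod_{j\ge2}4^{q_j}$. Their total contribution is $(n)_k(p)_k\prod_j\sigma_j^{2q_j}/q_j!$, and summing over $(q_j)$ gives \eqref{eq:second}.
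\end{proof}

\begin{rem}
The empty packing in \eqref{eq:expansion} gives $E\det(\bX^T\bX-\lambda\bI_n)=L_n(\lambda)$. This is the classical link between expected characteristic polynomials and matching polynomials; see Godsil and Gutman \cite{GG}. An exact generating function for the second moment of this determinant was found by K\"osters \cite{Kos}. Orthogonal expansions in cycles with lognormal limits also appear in Aizenman, Lebowitz and Ruelle \cite{ALR} and Janson \cite{Jan}.
\end{rem}

\subsection{Ratios of Laguerre polynomials}

We need three classical identities \cite[Section 5.1]{Sze}. In the normalization \eqref{eq:L}, with $L_{-1}=0$, they read
\begin{gather}
L_{\ell+1}=(2\ell+1+\alpha-\lambda)L_\ell-\ell(\ell+\alpha)L_{\ell-1},\label{eq:rec}\\
\lambda L_n'=nL_n-npL_{n-1},\label{eq:der}\\
\lambda L_n''+(\alpha+1-\lambda)L_n'+nL_n=0.\label{eq:ode}
\end{gather}

\begin{lem}\label{lem:ratio}
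Fix $r\in(0,1)$. There are $\eta\in(r,1)$ and $K$ such that, for all large $n$ and all $0<|m|\le r$, we have $L_n(\lambda)\ne0$ and
\[
|u_k-m^k|\le K(\tau+n^{-1})\,\eta^k\qquad(0\le k\le n).
\]
\end{lem}

\begin{proof}
The case $k=0$ is trivial. Put $w_k=\sqrt{(n)_k(p)_k}\,L_{n-k}(\lambda)$, $w_{n+1}=0$ and
\[
a_k=\frac{n+1-2k}{\sqrt{np}},\qquad b_k=\sqrt{\Bigl(1-\frac kn\Bigr)\Bigl(1-\frac kp\Bigr)} .
\]
Then $b_0=1$ and $b_n=0$, while $|a_k|\le\tau$ and $0\le1-b_k\le k/n$ for $1\le k\le n$. With $\ell=n-k$, the recurrence \eqref{eq:rec} becomes
\[
(a_k-z)w_k-b_{k-1}w_{k-1}-b_kw_{k+1}=0\qquad(1\le k\le n).
\]
Equivalently, $(\bJ-z)(w_1,\dots,w_n)^T=w_0\be_1$, where $\bJ$ is the symmetric tridiagonal matrix with diagonal $a_1,\dots,a_n$ and off-diagonal $-b_1,\dots,-b_{n-1}$. Note that $\|\bJ\|\le2+\tau$.

Let $2\delta>0$ be the distance from $\{z:0<|m|\le r\}$ to $[-2,2]$. Once $\tau\le\delta$, we have $\|(\bJ-z)^{-1}\|\le1/\delta$. Since $w_n\ne0$, it follows that $w_0=L_n(\lambda)\ne0$, and $\bu=(u_1,\dots,u_n)^T$ solves $(\bJ-z)\bu=\be_1$.

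The vector $\bv=(m,m^2,\dots,m^n)^T$ nearly solves the same system. Indeed, $\bg=(\bJ-z)\bv-\be_1$ has entries
\[
g_k=a_km^k+(1-b_{k-1})m^{k-1}+(1-b_k)m^{k+1},\qquad |g_k|\le(\tau+2k/n)\,r^{k-1}.
\]
We compare $\bu$ and $\bv$ using exponential weights, as in Combes and Thomas \cite{CT}. Choose $\eta\in(r,1)$ with $2(\eta^{-1}-1)\le\delta/2$, and let $\bD=\diag(\eta^{-1},\dots,\eta^{-n})$. Conjugation by $\bD$ multiplies the two off-diagonals of $\bJ$ by $\eta$ and $\eta^{-1}$. Hence $\|\bD\bJ\bD^{-1}-\bJ\|\le\delta/2$, and so $\|\bD(\bJ-z)^{-1}\bD^{-1}\|\le2/\delta$. Since $\bv-\bu=(\bJ-z)^{-1}\bg$ and $r<\eta$,
\[
\eta^{-k}|u_k-m^k|\le\|\bD(\bv-\bu)\|\le\frac2\delta\|\bD\bg\|\le K(\tau+n^{-1}).\qedhere
\]
\end{proof}

\section{Convergence of $R_n$}\label{sec:random}

\subsection{Convergence of the coefficients}

Write $R(m)=\sum_{k\ge0}c_km^k$, so that $c_0=c_{n0}=1$.

\begin{lem}\label{lem:coeff}
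For every fixed $N$, $(c_{n1},\dots,c_{nN})\tod(c_1,\dots,c_N)$.
\end{lem}

\begin{proof}
\emph{Bounded entries.} Assume first that $X_{11}$ is bounded. Fix $k_1,\dots,k_d\ge1$ and let $\kappa=(k_1+\dots+k_d)/2$. Then
\begin{equation}\label{eq:moment}
E\prod_{i=1}^dc_{nk_i}=\frac{1+o(1)}{(np)^{\kappa}}\sum_{|\Gamma_1|=k_1,\dots,|\Gamma_d|=k_d}E\prod_{i=1}^dW_{\Gamma_i},
\end{equation}
and the summands are uniformly bounded. A summand vanishes unless each edge of the union of the $\Gamma_i$ lies in at least two of them. In that case each vertex of the union is covered at least twice, so the union has $a\le\kappa$ rows and $b\le\kappa$ columns. There are $O(p^an^b)$ tuples with given $a$ and $b$. Therefore only those with $a=b=\kappa$ contribute to the limit, and in these every vertex is covered exactly twice.

Take such a tuple, and a vertex covered by $\Gamma_i$ and $\Gamma_j$. Every edge of the union at this vertex must belong to both $\Gamma_i$ and $\Gamma_j$, so its other endpoint is covered by the same two packings. Hence each component of the union is a circuit shared by exactly two packings. The tuple thus amounts to a family $(\Gamma_{ij})_{i<j}$ of mutually vertex-disjoint packings, where $\Gamma_{ij}=\Gamma_i\cap\Gamma_j$, and its summand is $\prod_{i<j}EW_{\Gamma_{ij}}^2$.

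Fix the sizes $k_{ij}=k_{ji}=|\Gamma_{ij}|$, and sum over the $\Gamma_{ij}$ one at a time, applying \eqref{eq:second} to the rows and columns not yet used. The result is $(n)_\kappa(p)_\kappa\prod_{i<j}h_{k_{ij}}$. So \eqref{eq:moment} tends to the sum of $\prod_{i<j}h_{k_{ij}}$ over all $(k_{ij})$ with $\sum_{j\ne i}k_{ij}=k_i$ for every $i$. This is the coefficient of $t_1^{k_1}\cdots t_d^{k_d}$ in $\prod_{i<j}e^{\Lambda(t_it_j)}$.

On the other hand, the Gaussian moment generating function gives
\[
E\prod_{i=1}^dR(t_i)=\exp\Bigl(\frac12\sum_{i,j=1}^d\Lambda(t_it_j)-\frac12\sum_{i=1}^d\Lambda(t_i^2)\Bigr)=\prod_{i<j}e^{\Lambda(t_it_j)} .
\]
This identity may be read coefficient by coefficient, as each coefficient involves only finitely many $\xi_j$. Thus all joint moments of $(c_{n1},\dots,c_{nN})$ converge to those of $(c_1,\dots,c_N)$.

By \eqref{eq:R}, $(c_1,\dots,c_N)=\Phi(\xi_1,\dots,\xi_N)$ for a polynomial map $\Phi$ of $\mathbb R^N$. Its inverse, obtained by taking the logarithm of a power series, is also polynomial. The moments of $\Phi^{-1}(c_{n1},\dots,c_{nN})$ therefore converge to those of the Gaussian vector $(\xi_1,\dots,\xi_N)$, which implies convergence in distribution. Applying $\Phi$ proves the lemma for bounded entries.

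\emph{General entries.} As in \cite{BCG}, we truncate at a level $M$ that does not depend on $n$. For large $M$, let $\tilde X_e$ be $X_eI(|X_e|\le M)$, centered and scaled to variance one, and define $\tilde W_\Gamma$ and $\tilde c_{nk}$ from these variables. The differences $W_\Gamma-\tilde W_\Gamma$ are orthogonal for the same reason as the $W_\Gamma$. By \eqref{eq:count},
\[
E(c_{nk}-\tilde c_{nk})^2=\frac1{(n)_k(p)_k}\sum_{|\Gamma|=k}E(W_\Gamma-\tilde W_\Gamma)^2\le K\max_{|\Gamma|=k}E(W_\Gamma-\tilde W_\Gamma)^2,
\]
where $K$ depends only on $k$. The maximum is over finitely many types $(q_j)$ and does not depend on $n\ge k$. It tends to $0$ as $M\to\infty$, because $\tilde X_e\to X_e$ in $L_4$ and the factors attached to different edges are independent. Also $E\tilde X_e^4\to\nu_4$, and the law of $(c_1,\dots,c_N)$ is continuous in $\nu_4$. Now (AP) completes the proof.
\end{proof}

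\subsection{Proof of Proposition \ref{pro1}}

By Lemma~\ref{lem:ratio}, $R_n\in\mathscr H_r$ for large $n$. For $N\le n$, Lemmas~\ref{lem:expansion} and~\ref{lem:ratio} give
\[
E\sup_{|m|\le r}\Bigl|R_n(m)-\sum_{k\le N}c_{nk}m^k\Bigr|\le K(\tau+n^{-1})\sum_{k\ge0}\sqrt{h_k}\,\eta^k+\sum_{k>N}\sqrt{h_k}\,r^k .
\]
By \eqref{eq:hsum}, the right side tends to $0$ when $n\to\infty$ and then $N\to\infty$. By Lemma~\ref{lem:coeff}, $\sum_{k\le N}c_{nk}m^k\tod\sum_{k\le N}c_km^k$ in $\mathscr H_r$. The latter polynomials converge almost surely to $R$ in $\mathscr H_r$, so (AP) applies. \qed

\section{Uniform convergence of $\Delta_n$}\label{sec:nonrandom}

This section proves Proposition~\ref{pro2}. By \eqref{eq:der} and Lemma~\ref{lem:ratio},
\[
s_n=\frac{u_1-\tau}{1+\tau z}\longrightarrow m
\]
locally uniformly in $z\notin[-2,2]$. By Cauchy's estimates, $s_n'=\mathrm ds_n/\mathrm dz$ also converges locally uniformly, to $\mathrm dm/\mathrm dz=m^2/(1-m^2)$. Substituting
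\[
\frac{L_n'}{L_n}=-\tau s_n,\qquad\frac{L_n''}{L_n}=\tau^2\Bigl(s_n^2-\frac{s_n'}n\Bigr)
\]
in \eqref{eq:ode} and dividing by $n$ gives the Riccati equation
\begin{equation}\label{eq:riccati}
(1+\tau z)s_n^2+(z+\tau)s_n+1=\frac1n\bigl[(1+\tau z)s_n'+\tau s_n\bigr].
\end{equation}
Put $x_n=s_n-m$. Since $mz=-1-m^2$, the left side of \eqref{eq:riccati} multiplied by $m$ is exactly $\cA x_n^2+\cB x_n-\tau m^4$. Hence, by \eqref{eq:ABC}, uniformly on $|m|=\rho$,
\[
n(\cA x_n^2+\cB x_n+\cC)\longrightarrow\frac{m^3}{1-m^2}+m^3\Bigl(\frac{m^2}{1-m^2}+\nu_4-2\Bigr)=m^3\Lambda'(m^2),
\]
where we used $\Lambda'(t)=\nu_4-3+2/(1-t)$. As $\cX_n$ is a root of the quadratic, the left side equals
\[
n(x_n-\cX_n)\bigl[\cB+\cA(x_n+\cX_n)\bigr].
\]
The bracket tends uniformly to $m^2-1$, because $x_n\to0$ and, by Remark~\ref{rem:root}, $\cX_n\to0$. Therefore $\Delta_n=n(x_n-\cX_n)(1-m^2)/m^2\to-m\Lambda'(m^2)$. \qed

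\section{Calculation of the mean and covariance}\label{sec:final}

For $j\ge1$, moving the contour to the unit circle and setting $m=-e^{\ii\theta}$ gives
\begin{equation}\label{eq:Psi}
\frac1{2\pi\ii}\oint_{|m|=\rho}f(z)\,m^{j-1}\dd m=(-1)^j\Psi_j(f).
\end{equation}
In particular, $\Psi_j(f)=O(\rho^j)$.

\begin{proof}[Proof of Theorem \ref{thm}]
Fix $r\in(\rho,1)$. The functions without zeros in $|m|\le r$ form an open subset $U$ of $\mathscr H_r$, and $R\in U$ almost surely. By Proposition~\ref{pro1}, $P(R_n\in U)\to1$. An eigenvalue of $\bA$ on or outside the ellipse $|m|=\rho$ would produce a zero of $R_n$ in $0<|m|\le\rho$. So on the event $R_n\in U$ all eigenvalues lie inside this ellipse, and Cauchy's formula together with \eqref{eq:split} yields
\[
G_n(f)=\frac1{2\pi\ii}\oint_{|m|=\rho}f(z)\Bigl(-\frac{R_n'(m)}{R_n(m)}+\Delta_n(m)\Bigr)\dd m .
\]
The map $g\mapsto g'/g$ is continuous from $U$ to the continuous functions on $|m|=\rho$, and
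\[
\frac{R'(m)}{R(m)}=\sum_{j\ge1}j\xi_jm^{j-1}-m\Lambda'(m^2).
\]
The last term is cancelled by the limit of $\Delta_n$ in Proposition~\ref{pro2}. By the continuous mapping theorem and \eqref{eq:Psi}, jointly for $f=f_1,\dots,f_d$,
\[
G_n(f)\tod Y(f)=\sum_{j\ge1}(-1)^{j-1}j\,\Psi_j(f)\,\xi_j .
\]
The limit is centered Gaussian with covariance $\sum_jj^2\sigma_j^2\Psi_j(f_1)\Psi_j(f_2)$, which is \eqref{eq:cov1}.

For \eqref{eq:cov2}, put $x=2\cos\theta$ and $y=2\cos\varphi$ with $\theta,\varphi\in[0,\pi]$. The Fourier series $\log(2-2\cos t)=-2\sum_{j\ge1}j^{-1}\cos jt$ shows that, in $L_2([0,\pi]^2)$,
\[
H(x,y)=4(\nu_4-3)\sin\theta\sin\varphi+2\log\frac{1-\cos(\theta+\varphi)}{1-\cos(\theta-\varphi)}=4\sum_{j\ge1}\sigma_j^2\sin j\theta\sin j\varphi .
\]
Integration by parts gives $\int_{-2}^2f'(x)\sin j\theta\dd x=\pi j\Psi_j(f)$. So \eqref{eq:cov2} also equals $\sum_jj^2\sigma_j^2\Psi_j(f_1)\Psi_j(f_2)$.
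\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $n\tau=\sqrt{n^3/p}$ is bounded, and hence so is $n\cC$. From $\cX_n=-\cC/(\cB+\cA\cX_n)$ we get, uniformly on $|m|=\rho$,
\[
n\cX_n\frac{1-m^2}{m^2}=\frac{n\cC}{m^2}+o(1)=\frac m{1-m^2}+(\nu_4-3)m-n\tau m^2+o(1).
\]
By \eqref{eq:Psi}, the term subtracted in \eqref{eq:G} is therefore
\[
\sum_{j\ge1}\Psi_{2j}(f)+(\nu_4-3)\Psi_2(f)+\sqrt{n^3/p}\,\Psi_3(f)+o(1).
\]
Evaluating the Fourier series of $f(2\cos\theta)$ at $0$ and $\pi$ gives $\sum_{j\ge1}\Psi_{2j}(f)=\frac14(f(2)+f(-2))-\frac12\Psi_0(f)$. The corollary now follows from Theorem~\ref{thm}.
\end{proof}

\end{document}
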